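# Uniqueness and global stability of the cooling state of the Boltzmann equation for nearly conservative rough hard spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the spatially homogeneous Boltzmann equation for rough spheres, which carry a spin and lose energy through a normal and a tangential restitution coefficient $\alpha,\beta$. For $(\alpha,\beta)$ close to $(1,1)$, we prove that the self-similar cooling profile is unique among probability measures with finite fourth moment. It attracts every solution in that class in which collisions occur, and the admissible range of $(\alpha,\beta)$ does not depend on the solution. The profile has an algebraic spin tail, and its critical moment is asymptotic to $6\sqrt2/(2-\alpha^2-\beta^2)$. The proof passes to the conservative limit by compactness and uses no entropy–entropy production inequality.

## 1. Introduction

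### 1.1. General setting

We study a gas of identical spheres of unit mass, diameter $d$ and moment of inertia $I=\kappa d^2/4$. The number $\kappa\in(0,2/3]$ is fixed; homogeneous balls have $\kappa=2/5$. The state of a particle is $z=(v,w)\in\mathbb R^6$, where $v$ is its velocity and $w/\sqrt I$ its angular velocity. Its energy is $|z|^2/2$.

For a pair $Z=(z,z_*)$ colliding along the direction $n\in\mathbb S^2$, set
$$u=v-v_*,\qquad \Omega=w+w_*,\qquad \ell=\kappa^{-1/2},\qquad g=u-\ell\, n\times\Omega .$$
The vector $g$ is the relative velocity of the points in contact. The collision multiplies its normal part by $-\alpha$ and its tangential part $g_t=g-(g\cdot n)n$ by $-\beta$. This gives
$$v'=v-J,\qquad v_*'=v_*+J,\qquad w'=w-\ell\,n\times J,\qquad w_*'=w_*-\ell\,n\times J, \tag{1.1}$$
$$J=\bar\alpha\,(u\cdot n)n+\bar\beta\, g_t,\qquad \bar\alpha=\frac{1+\alpha}2,\qquad \bar\beta=\frac{\kappa(1+\beta)}{2(1+\kappa)} .$$
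Equivalently, $Z'=R_nZ$ with
$$R_n=\mathrm{Id}-(1+\alpha)P_n-(1+\beta)T_n .$$
Here $P_n$ and $T_n$ are the orthogonal projections onto the vectors $(y,\ell n\times y,-y,\ell n\times y)$ with $y\parallel n$ and $y\perp n$ respectively. One has $|P_nZ|^2=\frac12(u\cdot n)^2$ and $|T_nZ|^2=\frac{\kappa}{2(1+\kappa)}|g_t|^2$.

The case $\beta=-1$ is that of smooth spheres, and $\alpha=\beta=1$ is the conservative gas of Pidduck [19]. We assume throughout that $\alpha,\beta\in[\frac12,1]$, so that $\bar\alpha-\bar\beta\ge\frac13$, and we put
$$\delta=2-\alpha^2-\beta^2 .$$

Let $\mathbb E_u$ denote the average over $n$ with respect to the probability measure $\pi^{-1}(\hat u\cdot n)_+\,dn$. For measures $f,h$ on $\mathbb R^6$, define $Q(f,h)=Q^+(f,h)-\nu_hf$ by
$$\int\varphi\, Q^+(f,h)=\iint|u|\,\mathbb E_u[\varphi(z')]\,f(dz)h(dz_*),\qquad \nu_h(v)=\int|v-v_*|\,h(dz_*).$$
The rule (1.1) is symmetric under $(z,z_*,n)\mapsto(z_*,z,-n)$. Hence
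$$\int\varphi\,\big(Q(f,h)+Q(h,f)\big)=\iint|u|\,\mathbb E_u[\Delta\varphi]\,f(dz)h(dz_*), \tag{1.2}$$
where $\Delta\varphi=\varphi(z')+\varphi(z_*')-\varphi(z)-\varphi(z_*)$. In suitable time units the Boltzmann equation is
$$\partial_tf=Q(f,f). \tag{1.3}$$
It conserves mass and momentum, and $\int|z|^2f$ decreases at the rate
$$D(f)=\frac12\iint|u|\,\mathbb E_u\big[(1-\alpha^2)|P_nZ|^2+(1-\beta^2)|T_nZ|^2\big]\,f(dz)f(dz_*). \tag{1.4}$$

**Definition 1.1.** A *solution* is a weakly continuous curve $(f(t))_{t\ge0}$ of probability measures, with $\int vf=0$ and locally bounded fourth moment, that satisfies (1.3) in distributions. A *cooling profile* is a probability measure $G$ with
$$\int vG=0,\qquad \int|z|^2G=6,\qquad \int|z|^4G<\infty$$
that satisfies, for some $\xi_*>0$,
$$\xi_*\operatorname{div}_z(zG)=Q(G,G). \tag{1.5}$$

The Cauchy problem is well posed in this class (Appendix B). Testing (1.5) with $|z|^2$ gives $\xi_*=D(G)/12$. Dilating $G$ by the factor $(1+\xi_*t)^{-1}$ produces a solution of (1.3), the *homogeneous cooling state*.

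The physical theory of rough granular gases rests on the hypothesis that there is only one such state and that all solutions approach it [9, 10]. Its properties have been studied by moment closures and simulations [5, 20], and an algebraic spin tail was predicted by Megías and Santos [13].

For smooth spheres the corresponding hypothesis is the conjecture of Ernst and Brito [8]. Mischler and Mouhot constructed profiles [14] and proved uniqueness for $\alpha$ close to $1$ [15]. They also proved convergence under a smallness condition on $1-\alpha$ that depends on the initial datum. Alonso and Lods [2] later obtained uniqueness for heated viscoelastic spheres by a method based on compactness. We know of no proof of uniqueness or of convergence for any $\beta\neq-1$. These two questions are the subject of this paper.

### 1.2. Scaling argument and formal limit $\delta\to0$

For a solution $f$, let
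$$m_k=\int|z|^kf,\qquad V=\int|v|f,\qquad r=(m_2/6)^{1/2}.$$
If $V(0)=0$, the particles spin at rest and never collide. Otherwise, for $\delta>0$, the energy decreases strictly, and we use it as a clock.

Let $M$ be the standard Gaussian density on $\mathbb R^6$. Under $M\otimes M$, the vectors $P_nZ$ and $T_nZ$ are independent standard Gaussians of dimensions one and two. This gives $D(M)=4\delta/\sqrt\pi$. Set
$$\xi=\frac{D(M)}{12}=\frac{\delta}{3\sqrt\pi}.$$
Given a starting time $t_\circ$, define $\tau$ by $r(t)=r(t_\circ)e^{-\xi\tau}$, and let $F(\tau)$ be the image of $f(t)$ under $z\mapsto z/r(t)$. Then $\int|z|^2F=6$ and
$$\partial_\tau F+\xi\operatorname{div}(zF)=\lambda_F\,Q(F,F),\qquad \lambda_F=\frac{D(M)}{D(F)},\qquad \frac{dt}{d\tau}=\frac{\lambda_F}{r}. \tag{1.6}$$
As $\delta\to0$, the drift disappears and $Q$ tends to the conservative operator $Q_0$. One therefore expects $F$ to approach $M$. The energy balance survives in $\lambda_F$, which is a ratio of two quantities of order $\delta$.

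### 1.3. Main results and strategy

We write $\|h\|_k=\int(1+|z|^2)^{k/2}|h|(dz)$.

**Theorem 1.2.** *There is $\delta_0>0$, depending only on $\kappa$, such that for $0<\delta\le\delta_0$ there is exactly one cooling profile $G$. It has a density in $L^q(\mathbb R^6)$ for some $q>1$. As $\delta\to0$,*
$$\|G-M\|_3\to0,\qquad \xi_*/\delta\to1/(3\sqrt\pi).$$

**Theorem 1.3.** *Let $0<\delta\le\delta_0$, and let $f$ be any solution with $V(0)>0$. Let $\tilde f(t)$ be the image of $f(t)$ under $z\mapsto z/r(t)$. Then*
$$\|\tilde f(t)-G\|_3\le C_f\,(1+t)^{-c/\delta},\qquad \frac1{r(t)}=\xi_*t+O(1),$$
*where $c>0$ depends only on $\kappa$, and $C_f$ depends on the solution.*

**Theorem 1.4.** *After decreasing $\delta_0$, the profile satisfies, with $V_*=\int|v|G$,*
$$\liminf_{R\to\infty}R^{\,3+V_*/\xi_*}\,G(\{|w|\ge R\})>0 .$$
*In particular $k_*=\sup\{k:\int|z|^kG<\infty\}$ is finite. Moreover $\delta\,k_*\to6\sqrt2$ as $\delta\to0$.*

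The last statement contrasts with smooth spheres, whose profiles have exponential tails [4, 14]. The constant $\delta_0$ is not explicit. We do not treat parameters far from $(1,1)$, in particular the nearly smooth regime $\beta\approx-1$.

The plan of the proof comes from Alonso and Lods [2]. One bounds *all* solutions uniformly in the small parameter and identifies their limit by compactness. One then compares two solutions through the linearized operator of the limit problem. The energy balance, divided by the small parameter, controls the neutral direction of that operator. This last device originates in [15], and here it is built into the clock (1.6).

Spin creates three difficulties.

1. The collision frequency does not see $w$. Moments are not created, and bounded energy does not prevent the gas from freezing into a state with $v\approx0$. We use a moment of order slightly below $2$ (Proposition 3.1) and a two-particle functional (Proposition 3.2).
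2. One collision with a smooth background leaves a point mass on a hypersurface of $\mathbb R^6$. The regularity theory of the gain operator [12, 17] therefore does not apply. We keep the idea of iterating that operator [1, 17], and prove Fourier decay for the iterates (Theorem 2.3).
3. The linearized operator is not self-adjoint, and we need its spectral gap with polynomial weights, as in [16]. We obtain it by duality, and treat the perturbation through a strong and a weak norm, in the spirit of [11].

### 1.4. Organization of the paper

Section 2 contains the smoothing estimates. Section 3 gives the uniform bounds on solutions and on their differences. The theorems are proved in Section 4. Appendix A collects elementary properties of the collision rule, and Appendix B treats the Cauchy problems.

### 1.5. Notation

We write $\langle x\rangle=(1+|x|^2)^{1/2}$ and $\hat\mu(\zeta)=\int e^{-i\zeta\cdot z}\mu(dz)$. Weak convergence means convergence against continuous functions vanishing at infinity. Unless stated otherwise, the positive constants $c,C$ depend only on $\kappa$. The space of collision invariants is
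$$\mathcal N=\operatorname{span}\{1,v_1,v_2,v_3,|z|^2\}.$$
The linearized conservative operator is $\mathcal Lh=Q_0(h,M)+Q_0(M,h)$.

## 2. Regularity properties of the collision operator

### 2.1. Regular curves of measures

Define $A_n,B_n$ by $R_n(\zeta,0)=(A_n\zeta,B_n\zeta)$. Since $R_n$ is symmetric,
$$\zeta\cdot z'=A_n\zeta\cdot z+B_n\zeta\cdot z_* . \tag{2.1}$$
Let $\theta_0=1/9$. For $\theta\in[\theta_0,7]$, put
$$[\mu]_\theta=\sup_\zeta\langle\zeta\rangle^\theta|\hat\mu(\zeta)|,\qquad [\mu]_\flat=\sup_{\zeta,\eta}\frac{\langle\zeta\rangle^{\theta_0}}{\langle\eta\rangle^{\theta_0}}\int_{\mathbb S^2}|\hat\mu(B_n\zeta+\eta)|\,dn .$$
The second seminorm measures the averaged decay produced by a single collision. Let $*$ stand for $\theta$ or $\flat$. We denote by $\mathcal E_*(\varepsilon,K)$ the set of sums $\mu_1+\mu_2$ with
$$\operatorname{supp}\mu_1\subset\{|z|\le\varepsilon^{-K}\},\qquad \|\mu_1\|_0+[\mu_1]_*\le\varepsilon^{-K},\qquad \|\mu_2\|_0\le\varepsilon .$$

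**Definition 2.1.** A curve $\mu(\tau)$, defined on an interval starting at $0$, is *$*$-regular* if there is $K$ such that
$$\mu(\tau)\in\mathcal E_*(\varepsilon,K)\quad\text{whenever}\quad 0<\varepsilon\le\tfrac12\ \text{ and }\ \tau\ge K\log(1/\varepsilon).$$
It is *regular* if it is both $\flat$-regular and $7$-regular.

In the statements below, the constant $K$ in the conclusion depends only on the constants in the hypotheses. It depends neither on $(\alpha,\beta)$ nor on the length of the interval. We use four elementary facts.

**(R1)** An error $C\varepsilon$ in place of $\varepsilon$ only changes $K$, since one can replace $\varepsilon$ by a power of $\varepsilon$. Thus sums and bounded multiples of $*$-regular curves are $*$-regular.

**(R2)** The set $\mathcal E_*(\varepsilon,K)$ is convex and weakly compact. It therefore contains the averages of its elements.

**(R3)** For $*=7$, the summands $\mu_1$ have densities bounded by $C\varepsilon^{-K}$. By Fourier inversion and Ascoli's theorem, they form a compact subset of $L^1$.

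**(R4)** A dilation of ratio $\rho\ge1$ multiplies $[\mu]_*$ by at most $\rho$. Peetre's inequality gives $[\varphi\mu]_*\le C[\mu]_*\int\langle\eta\rangle^7|\hat\varphi(\eta)|\,d\eta$. Suppose the supremum and the Lipschitz constant of $\varphi$ are bounded by a power of $1/\varepsilon$. Then mollification and cut-off approximate $\varphi$ within $\varepsilon^2$, on the ball of radius $\varepsilon^{-K}$, by a function for which this integral is bounded by a power of $1/\varepsilon$.

**Lemma 2.2.**

*(i) Let $\mu$ be $*$-regular and bounded in $\|\cdot\|_2$. Let $\varphi(\tau,\cdot)$ be uniformly Lipschitz, with $\varphi(\tau,0)$ bounded. Then $\varphi\mu$ is $*$-regular.*

*(ii) Let $0\le\xi\le1$, and let $\Lambda(\tau,v)\ge c$ be uniformly Lipschitz in $v$. Suppose that*
$$\partial_\tau h+\xi\operatorname{div}(zh)+\Lambda h=\Sigma,$$
*with $h$ and $\Sigma$ bounded in $\|\cdot\|_0$. If $\Sigma$ is $*$-regular, so is $h$.*

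*Proof.* For (i), cut $\varphi$ off at $|z|\sim1/\varepsilon$. Then replace $\mu$ by its first summand in $\mathcal E_*(\varepsilon^2,K)$, and apply (R4). Each operation costs at most $C\varepsilon$.

For (ii), let $U(\tau,\sigma)\mu$ be the image under $z\mapsto e^{\xi(\tau-\sigma)}z$ of the measure
$$\exp\Big(-\int_\sigma^\tau\Lambda(s,e^{\xi(s-\sigma)}v)\,ds\Big)\,\mu .$$
With $L=c^{-1}\log(1/\varepsilon)$, Duhamel's formula reads
$$h(\tau)=U(\tau,\tau-L)h(\tau-L)+\int_{\tau-L}^\tau U(\tau,\sigma)\Sigma(\sigma)\,d\sigma .$$
The first term has norm at most $C\varepsilon$. If $\tau\ge L+2K\log(1/\varepsilon)$, then $\Sigma(\sigma)\in\mathcal E_*(\varepsilon^2,K)$ throughout the integral. The damping factor lies in $[0,1]$. Its Lipschitz constant and the dilation ratio are bounded by powers of $1/\varepsilon$. By (R4) and (R2), the integral has the required form, with error $CL\varepsilon^2\le C\varepsilon$. ∎

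### 2.2. Smoothing by the gain operator

**Theorem 2.3.** *Let $f,h$ be curves of signed measures, bounded in $\|\cdot\|_2$.*

*(i) $Q^+(f,h)$ is $\flat$-regular.*

*(ii) If $h$ is $\flat$-regular, then $Q^+(f,h)$ is $\theta_0$-regular.*

*(iii) If $f$ and $h$ are $\theta$-regular, with $\theta_0\le\theta\le7-\theta_0$, then $Q^+(f,h)$ is $(\theta+\theta_0)$-regular.*

*Proof.* • *First step: truncation.* Let $\chi$ denote smooth cut-offs equal to $1$ on the unit ball and vanishing outside the ball of radius $2$. Replace the kernel $\pi^{-1}(u\cdot n)_+$ by
$$\Gamma_\varepsilon(Z,n)=\pi^{-1}(u\cdot n)_+\big(1-\chi(u\cdot n/\varepsilon)\big)\chi(\varepsilon Z).$$
This kernel is smooth and bounded by $C/\varepsilon$, and its derivatives are bounded by powers of $1/\varepsilon$. It vanishes unless $|u|\ge\varepsilon$ and $|Z|\le2/\varepsilon$. The resulting measure $Q^+_\varepsilon(f,h)$ is supported in $\{|z|\le2/\varepsilon\}$, and
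$$\|Q^+(f,h)-Q_\varepsilon^+(f,h)\|_0\le C\varepsilon\|f\|_2\|h\|_2 .$$

• *Second step: proof of (i).* Fix $Z$ with $|u|\ge\varepsilon$ and $|Z|\le2/\varepsilon$. Write $z'(m)$ for the outcome of the collision in direction $m$, and let $\mu_Z$ be the image of $\Gamma_\varepsilon(Z,m)\,dm$ under $m\mapsto z'(m)$. Since $Q_\varepsilon^+(f,h)=\iint\mu_Z\,f(dz)h(dz_*)$, it suffices to bound $[\mu_Z]_\flat$ by a power of $1/\varepsilon$.

Consider the seminorm $o(\zeta)=\operatorname{osc}_m\big(\zeta\cdot z'(m)\big)$, which satisfies $o(\zeta)\le C|\zeta|/\varepsilon$. Lemma A.1 gives
$$|\hat\mu_Z(\zeta)|\le\varepsilon^{-C}\langle o(\zeta)\rangle^{-\theta_0}. \tag{2.2}$$
The part of $a\cdot v'(m)$ that is even in $m$ equals $-(\bar\alpha-\bar\beta)(a\cdot m)(u\cdot m)$ plus a constant. Therefore
$$o(a,0)\ge c\,\varepsilon|a| .$$

For $\zeta=(a,b)$, the even and odd parts of $n\mapsto B_n\zeta$ are
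$$\Big((\bar\alpha-\bar\beta)(a\cdot n)n+\bar\beta a,\ -\bar\beta\ell^2\big(b-(b\cdot n)n\big)\Big)\qquad\text{and}\qquad-\bar\beta\ell\,(n\times b,\ n\times a).$$
Both have seminorm at most $o^*=\sup_no(B_n\zeta)$. The even part with $n\parallel b$ gives $o^*\ge c\varepsilon|a|$. The odd part with $n\perp b$ gives $o^*\ge c\varepsilon|b|-C|a|/\varepsilon$. Hence $o^*\ge c\varepsilon^3|\zeta|$.

Choose $m_1,m_2$ so that the polynomial $P(n)=B_n\zeta\cdot(z'(m_1)-z'(m_2))$ satisfies $\sup|P|=o^*$. Since $o(B_n\zeta)\ge|P(n)|$, Lemma A.1 yields
$$\int\langle o(B_n\zeta+\eta)\rangle^{-\theta_0}dn\le\varepsilon^{-C}\langle\eta\rangle^{\theta_0}\int\langle P(n)\rangle^{-\theta_0}dn\le\varepsilon^{-C'}\langle\eta\rangle^{\theta_0}\langle\zeta\rangle^{-\theta_0}.$$
Together with (2.2), this proves (i).

• *Third step: proof of (ii) and (iii).* Replace each input that is assumed regular by its first summand at accuracy $\varepsilon^2$. This changes $Q_\varepsilon^+$ by at most $C\varepsilon$. Fourier inversion of $\Gamma_\varepsilon$ in $Z$, together with (2.1), gives
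$$|\widehat{Q_\varepsilon^+}(\zeta)|\le\varepsilon^{-C}\iiint\frac{|\hat f(A_n\zeta+\eta)|\,|\hat h(B_n\zeta+\eta_*)|}{\langle\eta\rangle^{15}\langle\eta_*\rangle^{15}}\,dn\,d\eta\,d\eta_* .$$
Assertion (ii) follows from $|\hat f|\le\|f\|_0$.

In case (iii), the right side is at most
$$\varepsilon^{-C}[f]_\theta[h]_\theta\int\langle A_n\zeta\rangle^{-\theta}\langle B_n\zeta\rangle^{-\theta}dn .$$
The eigenvalues of $R_n$ have modulus at least $\frac12$, so $|A_n\zeta|+|B_n\zeta|\ge|\zeta|/2$. The last integral is therefore at most
$$C\langle\zeta\rangle^{-\theta}\int\big(\langle A_n\zeta\rangle^{-\theta_0}+\langle B_n\zeta\rangle^{-\theta_0}\big)\,dn .$$
By Lemma A.2(i), both $\sup_n|A_n\zeta|$ and $\sup_n|B_n\zeta|$ are at least $c|\zeta|$. Lemma A.1 now gives the bound $C\langle\zeta\rangle^{-\theta-\theta_0}$. ∎

## 3. Properties of the solutions

In Sections 3.1 and 3.2, $f$ is a solution with $V(0)>0$. Jensen's inequality gives $\nu_f(v)\ge|v|$, and clearly $\nu_f(v)\ge V-|v|$. Hence
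$$\tfrac13(|v|+V)\le\nu_f(v)\le|v|+V . \tag{3.1}$$
We set
$$N_k=\int(|v|+V)|z|^kf,\qquad Y=\iint|u|\,(|u|+|\Omega|)\,f(dz)f(dz_*).$$
Lemma A.2(iv) and the inequality $|u|\min(|v|,|v_*|)\le2|v||v_*|$ give
$$V'\ge cY-C_1V^2 . \tag{3.2}$$
In particular $(1/V)'\le C_1$. Thus $V$ stays positive and $\int_0^\infty V\,dt=\infty$.

### 3.1. Moment estimates

**Proposition 3.1.** *There is $p\in[\frac32,2)$, depending only on $\kappa$, such that the following holds for small $\delta$. One has $m_p'\ge-CVm_p$ at all times. For all large $t$,*
$$m_4\le C\,m_p^{4/p}\le C\,m_2^2 .$$

*Proof.* • *First step: the fourth moment.* Since $|Z'|\le|Z|$, Lemma A.2(i) gives
$$\mathbb E_u\big[\Delta|z|^4\big]\le2|z|^2|z_*|^2-c|Z|^4. \tag{3.3}$$
Hence $m_4'\le-cN_4+Cm_2N_2$. Using $N_2^2\le2VN_4$ and $N_4\ge Vm_4$, we find
$$m_4'\le V(-c\,m_4+C\,m_2^2). \tag{3.4}$$

• *Second step: a moment of order below two.* In this step the constants are independent of $p\in[\frac32,2)$. The function $\psi(x)=x^{p/2}+(1-x)^{p/2}-1$ satisfies, on $[0,1]$,
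$$c(2-p)\,x(1-x)\le\psi(x)\le C(2-p)\sqrt{x(1-x)} .$$
This follows from $ex\log\frac1x\le x^{1-e}-x\le ex^{1-e}\log\frac1x$, with $e=1-\frac p2$.

We have $|z|^p+|z_*|^p=|Z|^p\big(1+\psi(|z|^2/|Z|^2)\big)$, and the same identity holds after the collision. Moreover $|Z'|^2\ge(1-\delta)|Z|^2$. Lemma A.2(i) therefore gives
$$\mathbb E_u\big[\Delta|z|^p\big]\ge\big(c(2-p)-2\delta\big)|Z|^p-C(2-p)\,(|z||z_*|)^{p/2}.$$
If $\delta\le c(2-p)/4$, it follows that
$$m_p'\ge(2-p)\big(cN_p-Cm_{p/2}N_{p/2}\big)\ge-C(2-p)\,Vm_p . \tag{3.5}$$
The last inequality uses $m_{p/2}^2\le m_p$ and $N_{p/2}^2\le2VN_p$.

• *Final step.* Let $\mathcal R=m_4/m_p^{4/p}\ge1$. Hölder's inequality gives
$$m_2^2/m_p^{4/p}\le\mathcal R^{2(2-p)/(4-p)}\le\mathcal R^{2/5}.$$
By (3.4) and (3.5),
$$\mathcal R'\le V\big(-c\mathcal R+C\mathcal R^{2/5}+C(2-p)\mathcal R\big).$$
Fix $p$ close enough to $2$, and then take $\delta$ small. We obtain $\mathcal R'\le V(-c\mathcal R+C)$. Since $\int_0^\infty V=\infty$, the result follows. ∎

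### 3.2. Lower bound on the collision frequency

**Proposition 3.2.** *For small $\delta$, one has $V\ge c\sqrt{m_2}$ for all large $t$.*

*Proof.* We only consider times after which the bound of Proposition 3.1 holds. Given such a time $t_0$, put
$$a=V(t_0),\qquad L=\frac1{4C_1a},\qquad \mathcal I=[t_0,t_0+L].$$
By (3.2), $V\ge4a/5$ on $\mathcal I$. We claim that there is $a_0>0$, depending only on $\kappa$, such that
$$a\le a_0\sqrt{m_2(t_0)}\quad\Longrightarrow\quad V(t_0+L)\ge2a . \tag{3.6}$$
By scaling we may take $m_2(t_0)=1$. Assume that $V(t_0+L)<2a$.

• *First step: bounds on $\mathcal I$.* The inequality $(1/V)'\le C_1$ gives $V\le4a$ on $\mathcal I$. Then (3.2) gives
$$\int_{\mathcal I}Y\,dt\le Ca . \tag{3.7}$$
Proposition 3.1 yields $c\le m_2\le1$ and $m_4\le C$ on $\mathcal I$. Also $\int|v|^2f\le V^{2/3}m_4^{1/3}\le Ca^{2/3}$. For small $a$, it follows that $\int|w|^2f\ge c$.

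Consequently $\iint|\Omega|^2ff\ge2\int|w|^2f\ge c$, while $\iint|\Omega|^4ff\le C$. Therefore
$$\iint\min(|\Omega|,1)\,f(dz)f(dz_*)\ge c . \tag{3.8}$$

• *Second step: a two-particle functional.* Define
$$\varphi(z)=\int\min(|v-v_1|,a)\min(|w+w_1|,1)\,f(dz_1),\qquad\Phi=\int\varphi f .$$
Then $0\le\varphi\le a$, $\Phi\le Y$, and $\Phi'=2\int\varphi\,Q(f,f)$.

Since $|w'-w|\le C(|u|+|\Omega|)$, Lemma A.2(v) gives
$$\mathbb E_u[\varphi(z')]\ge c\min(|u|,a)\int\min(|w+w_1|,1)f(dz_1)-Ca(|u|+|\Omega|).$$
By (3.1), $\int|u|f(dz_*)\ge a/4$ for every $v$. Hence $\int|u|\min(|u|,a)f(dz_*)\ge a^2/64$. Using (3.8), we obtain
$$\int\varphi\,Q^+(f,f)\ge ca^2-CaY .$$
For the loss term, split the integral at $|v|=\sqrt a$ and use $\int|v|^2f\le Y$:
$$\int\varphi\,\nu_ff\le(\sqrt a+4a)\Phi+\sqrt a\int|v|^2f\le C\sqrt a\,Y .$$
Thus $\Phi'\ge ca^2-C\sqrt a\,Y$. By (3.7), $\Phi(t)\ge ca^2(t-t_0)-Ca^{3/2}$ on $\mathcal I$. Integrating once more gives
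$$c-C\sqrt a\le\int_{\mathcal I}\Phi\,dt\le\int_{\mathcal I}Y\,dt\le Ca .$$
This is impossible for small $a$, which proves (3.6).

• *Final step.* Let $t_{j+1}=t_j+1/(4C_1V(t_j))$. These times tend to infinity because $V$ is bounded. Since $m_2$ is nonincreasing, the ratio $x=V/\sqrt{m_2}$ satisfies $x\ge\frac45x(t_j)$ on $[t_j,t_{j+1}]$. Moreover $x(t_{j+1})\ge2x(t_j)$ whenever $x(t_j)\le a_0$. Hence $x\ge a_0/2$ eventually. ∎

### 3.3. Regularity of the rescaled solutions

From now on, $\delta>0$ is small. By (1.4) and Lemma A.2(iii),
$$c\,\delta V^3\le D(f)\le C\delta\,m_3 .$$
The two propositions above then show that $D(f)$ is eventually comparable to $\delta m_2^{3/2}$. Thus $r\to0$, and the time $\tau$ in (1.6) runs over $[0,\infty)$.

Let $\mathcal S$ be the set of rescaled solutions $(F(\tau))_{\tau\ge0}$ whose starting time $t_\circ$ is so large that the bounds of Propositions 3.1 and 3.2 hold from then on. This set is invariant under forward time shifts. Every $F\in\mathcal S$ satisfies
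$$\|F\|_4\le C,\qquad c\langle v\rangle\le\nu_F\le C\langle v\rangle,\qquad c\le\lambda_F\le C . \tag{3.9}$$
Every cooling profile belongs to $\mathcal S$ as a constant curve. Indeed, $D(G)=12\xi_*>0$ forces $V>0$, and the rescaling of the associated solution is $G$ at all times.

Finally, if $F$ and $\bar F$ each belong to $\mathcal S$ or equal $M$, then (1.4) and (3.9) give
$$|\lambda_F-\lambda_{\bar F}|\le C\int\langle v\rangle\langle z\rangle^2|F-\bar F|\le C\|F-\bar F\|_3 . \tag{3.10}$$

**Proposition 3.3.** *For $F\in\mathcal S$, the curves $F$, $Q^+(F,F)$ and $Q(F,F)$ are regular, with a constant depending only on $\kappa$. For $\alpha=\beta=1$, the constant curve $M$ is regular.*

*Proof.* Apply Lemma 2.2(ii) with $\Lambda=\lambda_F\nu_F$ and $\Sigma=\lambda_FQ^+(F,F)$, alternating with Theorem 2.3. We find successively that $Q^+(F,F)$ and $F$ are $\flat$-regular, $\theta_0$-regular, $2\theta_0$-regular, and so on up to $63\theta_0=7$. Lemma 2.2(i) handles the loss term. The same argument, with $\xi=0$, applies to $M$, since $Q_0(M,M)=0$ by (A.1). ∎

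### 3.4. The difference of two solutions

We consider two kinds of curves $h$:

- **(a)** constant multiples of $F-\bar F$, with $F,\bar F\in\mathcal S$ for the same $(\alpha,\beta)$;
- **(b)** curves $e^{-\omega\tau}e^{\tau\mathcal L}h_0$, with $\omega\ge0$ and $\|h_0\|_3<\infty$ (see Appendix B).

Both satisfy an equation of the form
$$\partial_\tau h+\xi\operatorname{div}(zh)+\omega h=\lambda\big(Q(h,H)+Q(H,h)\big)+\varrho\,Q(\bar F,\bar F). \tag{3.11}$$
In case (a), $\omega=0$, $\lambda=\lambda_F$ and $H=(F+\bar F)/2$, while $\varrho$ is the corresponding multiple of $\lambda_F-\lambda_{\bar F}$. In case (b), $\xi=\varrho=0$, $\lambda=1$, $H=M$ and $Q=Q_0$. In both cases, by (3.10),
$$|\varrho|\le C\int\langle v\rangle\langle z\rangle^2|h| .$$
No derivative of $\bar F$ appears in (3.11), because the drift coefficient $\xi$ is the same for all solutions.

**Proposition 3.4.** *Let $h_j$ be curves of type (a) or (b), with parameters that may depend on $j$. Assume that $\|h_j\|_3\le1$ on $[0,T]$, and that $h_j(\tau)\to h(\tau)$ weakly for every $\tau\in[0,T]$. Then*
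$$\limsup_{j\to\infty}\|h_j(T)\|_3\le Ce^{-cT}+C\int_0^Te^{-c(T-\sigma)}\|h(\sigma)\|_0\,d\sigma . \tag{3.12}$$

*Proof.* • *First step: large energies.* By Lemma A.2(ii), there is $\vartheta<1$ such that
$$\mathbb E_u\big[\langle z'\rangle^3+\langle z_*'\rangle^3\big]\le\vartheta\langle z\rangle^3+C\langle z_*\rangle^3 . \tag{3.13}$$
Multiply (3.11) by $\langle z\rangle^3\operatorname{sign}h$ and integrate, as justified in Appendix B. This gives
$$\frac d{d\tau}\|h\|_3\le3\xi\|h\|_3+\lambda\iint|u|\big(C\langle z_*\rangle^3-(1-\vartheta)\langle z\rangle^3\big)|h|(dz)H(dz_*)+C|\varrho| .$$
By (3.9), for small $\delta$ the right side is at most
$$\int\langle v\rangle\langle z\rangle^2\big(C-c\langle z\rangle\big)|h|\le-c'\|h\|_3+C'\|h\|_0 .$$
Consequently
$$\|h_j(T)\|_3\le e^{-cT}+C\int_0^Te^{-c(T-\sigma)}\|h_j(\sigma)\|_0\,d\sigma . \tag{3.14}$$

• *Second step: regularity.* Write (3.11) as in Lemma 2.2(ii), with $\Lambda=\lambda\nu_H+\omega$ and
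$$\Sigma=\lambda\big(Q^+(h,H)+Q^+(H,h)-\nu_hH\big)+\varrho\,Q(\bar F,\bar F).$$
The curves $H$, $\nu_hH$ and $\varrho\,Q(\bar F,\bar F)$ are regular, by Proposition 3.3 and Lemma 2.2(i). The induction used in Proposition 3.3 then shows that $h_j$ is regular on $[0,T]$. Its constant $K$ depends only on $\kappa$.

• *Final step.* Fix $\sigma\ge K\log2$, and put $\varepsilon=e^{-\sigma/K}$. Decompose $h_j(\sigma)=\mu_{1,j}+\mu_{2,j}$ in $\mathcal E_7(\varepsilon,K)$. By (R3), every subsequence has a further subsequence along which $\mu_{1,j}$ converges in $L^1$ to some $\mu_1$. Weak lower semicontinuity gives $\|h(\sigma)-\mu_1\|_0\le\varepsilon$. Therefore
$$\limsup_j\|h_j(\sigma)\|_0\le\|h(\sigma)\|_0+2e^{-\sigma/K}.$$
This bound is trivial for smaller $\sigma$. Inserting it in (3.14) and applying Fatou's lemma proves (3.12). ∎

## 4. Uniqueness

### 4.1. The limit $\delta\to0$

**Theorem 4.1.** *Let $\delta_j\to0$ and $\tau_j\to\infty$, and let $F_j\in\mathcal S$ correspond to parameters $(\alpha_j,\beta_j)$. Then $\|F_j(\tau_j)-M\|_3\to0$.*

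*Proof.* • *First step: compactness.* By (3.9), the curves $F_j(\tau_j+\cdot)$ are equi-Lipschitz in time when tested against $C^1_c$ functions. Along a subsequence, they converge weakly at each $\tau\in\mathbb R$ to a curve $F$. The coefficients $\lambda_{F_j}(\tau_j+\cdot)$ converge weak-$*$ to a function $\lambda$ with values in $[c,C]$.

For bounded continuous $\varphi$, the function $|u|\,\mathbb E_u[\varphi(z')]$ is continuous in $(Z,\alpha,\beta)$ and grows at most linearly. Hence
$$\partial_\tau F=\lambda\,Q_0(F,F)\qquad\text{on }\mathbb R .$$
The measures $F(\tau)$ have the mass, momentum and energy of $M$, and their fourth moments are bounded.

By Proposition 3.3 and (R2), both $F(\tau)$ and $Q_0^+(F,F)(\tau)$ belong to $\mathcal E_7(\varepsilon,K)$ for every $\varepsilon\le\frac12$. By (R3), they lie in a compact subset of $L^1$. They also give a set $E$ mass at most $\varepsilon+C\varepsilon^{-K}|E|$. Optimizing in $\varepsilon$ bounds this mass by $C|E|^{1/(K+1)}$. They are therefore bounded in $L^q$ for some $q>1$.

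• *Second step: the H-theorem.* The entropy $\mathcal H=\int F\log F$ is bounded on $\mathbb R$. So are $\int\nu_FF|\log F|$ and $\int Q_0^+(F,F)\log^+F$, by the $L^q$ and moment bounds.

Multiply the equation by $\max(-i,\min(\log F,i))$, integrate, and let $i\to\infty$. Monotone convergence applies to the term $Q_0^+\log^-F$, and dominated convergence to the others. With $X=F(z)F(z_*)$ and $X'=F(z')F(z_*')$, we obtain
$$\frac{d\mathcal H}{d\tau}=\frac\lambda2\iint|u|\,\mathbb E_u\Big[X\log\frac{X'}X\Big]\,dZ .$$
Now $X\log(X'/X)\le X'-X-(\sqrt{X'}-\sqrt X)^2$. The term $X'-X$ integrates to zero by (A.1); this is the argument of Cercignani and Lampis [6]. Thus
$$\frac{d\mathcal H}{d\tau}\le-c\,\mathcal D(F),\qquad\mathcal D(F)=\iint|u|\,\mathbb E_u\big[(\sqrt{X'}-\sqrt X)^2\big]\,dZ .$$

• *Final step: identification of the limit.* Since $\mathcal H$ is bounded, there are times $\sigma_i\to-\infty$ with $\mathcal D(F(\sigma_i))\to0$. We may assume that $F(\sigma_i)$ converges in $L^1$ and almost everywhere. By Fatou's lemma and Lemma A.3(ii), the limit is $M$.

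The $L^q$ and moment bounds give $\mathcal H(F(\sigma_i))\to\mathcal H(M)$. By monotonicity, $\mathcal H(F(\tau))\le\mathcal H(M)$ for every $\tau$. Since $M$ is the unique entropy minimizer at its mass and energy, $F\equiv M$.

We have shown that $F_j(\tau_j)\to M$ weakly. Proposition 3.3 and (R3) improve this to convergence in $\|\cdot\|_0$. The fourth moment bound then gives convergence in $\|\cdot\|_3$. ∎

### 4.2. The linearized operator

Let $\mathcal X$ be the space of measures $h$ with $\|h\|_3<\infty$ and $\int\varphi h=0$ for all $\varphi\in\mathcal N$. It is invariant under $e^{\tau\mathcal L}$.

We use Nussbaum's formula [18]. For a bounded operator $S$, let $\chi(S)$ be the infimum of the radii $\rho$ such that finitely many balls of radius $\rho$ cover the image of the unit ball. Then the essential spectral radius of $S$ is $\lim_j\chi(S^j)^{1/j}$. Spectral points of larger modulus are isolated eigenvalues of finite multiplicity. If $S$ is the adjoint of an operator $S_*$, they are also such eigenvalues of $S_*$.

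**Proposition 4.2.** *For $h\in\mathcal X$, one has $\|e^{\tau\mathcal L}h\|_3\le Ce^{-c\tau}\|h\|_3$.*

*Proof.* We complexify all spaces. Let $\omega_0$ be the growth bound of the semigroup on $\mathcal X$, and suppose that $\omega_0\ge0$.

• *First step: the essential spectrum.* Take $\omega=\omega_0+c/2$, where $c$ is the constant in (3.12). The operators $e^{-\omega\tau}e^{\tau\mathcal L}$ are uniformly bounded on $\mathcal X$.

Any sequence in the unit ball of $\mathcal X$ has a subsequence $h_j$ converging weakly to some $h\in\mathcal X$. By Appendix B, $e^{\tau\mathcal L}(h_j-h)\to0$ weakly for each $\tau$. Proposition 3.4 gives
$$\limsup_j\|e^{T\mathcal L}(h_j-h)\|_3\le C_\omega\,e^{(\omega_0-c/2)T}\qquad\text{for every }T>0 .$$
Hence $\chi(e^{T\mathcal L})\le3C_\omega e^{(\omega_0-c/2)T}$. The essential spectral radius of $e^{\mathcal L}$ is thus strictly smaller than its spectral radius $e^{\omega_0}$.

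• *Second step: a dual eigenfunction.* Let $\mathcal C$ be the space of continuous functions that are $o(|z|^3)$ at infinity. Then $\mathcal X$ is the dual of $\mathcal C/\mathcal N$. The operators $e^{\tau\mathcal L}$ are weak-$*$ continuous, so they are the adjoints of operators $S_*(\tau)$ on that quotient.

By the first step, $S_*(1)$ has a finite-dimensional eigenspace associated with an eigenvalue of modulus $e^{\omega_0}$. On this space, $S_*(\tau)$ is a continuous matrix semigroup. It therefore has a common eigenvector. We obtain $\varphi\in\mathcal C\setminus\mathcal N$ and $s\in\mathbb C$, with $\operatorname{Re}s=\omega_0$, such that
$$\int\varphi\,e^{\tau\mathcal L}h=e^{s\tau}\int\varphi h\qquad\text{for all }h\in\mathcal X .$$
Since $\varphi$ grows polynomially, it belongs to $L^2(M)$. We may take it orthogonal to $\mathcal N$ in that space.

• *Final step.* The function $h=\bar\varphi M$ belongs to $\mathcal X$, and so does $\mathcal Lh$. The identity $e^{\tau\mathcal L}h-h=\int_0^\tau e^{\sigma\mathcal L}\mathcal Lh\,d\sigma$ gives $\int\varphi\,\mathcal Lh=s\int|\varphi|^2M$.

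Put $\Psi(Z)=\varphi(z)+\varphi(z_*)$. By (1.2) and symmetry,
$$s\int|\varphi|^2M=\frac12\iint|u|\,\mathbb E_u\big[\Psi(Z')-\Psi(Z)\big]\,\overline{\Psi(Z)}\,M(z)M(z_*)\,dZ .$$
Take real parts, and apply (A.1) to $|\Psi|^2M\otimes M$. We find
$$0\le\omega_0\int|\varphi|^2M=-\frac14\iint|u|\,\mathbb E_u\big[|\Delta\varphi|^2\big]\,M(z)M(z_*)\,dZ .$$
Thus $\Delta\varphi=0$ whenever $u\cdot n>0$. Lemma A.3(i) gives $\varphi\in\mathcal N$, a contradiction. ∎

### 4.3. Uniqueness and convergence

**Theorem 4.3.** *There is $\delta_0>0$ such that, for $0<\delta\le\delta_0$ and all $F,\bar F\in\mathcal S$,*
$$\|F(\tau)-\bar F(\tau)\|_3\le Ce^{-c\tau}.$$

*Proof.* By Proposition 4.2, we can fix $T$ so that the right side of (3.12) is at most $\frac14$ whenever $h(\sigma)=e^{\sigma\mathcal L}h_0$, with $h_0$ in the unit ball of $\mathcal X$. We claim that there are $\delta_0$ and $\tau_0$ such that, for $\delta\le\delta_0$ and $\tau\ge\tau_0$,
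$$\|(F-\bar F)(\tau+T)\|_3\le\frac12\sup_{[\tau,\tau+T]}\|F-\bar F\|_3 . \tag{4.1}$$

Otherwise (4.1) fails along sequences $\delta_j\to0$, $\tau_j\to\infty$ and $F_j,\bar F_j\in\mathcal S$. Let $h_j$ be $(F_j-\bar F_j)(\tau_j+\cdot)$, normalized so that $\sup_{[0,T]}\|h_j\|_3=1$. Then $h_j(\sigma)\in\mathcal X$ for every $\sigma$, and $\|h_j(T)\|_3>\frac12$.

By (3.11), the curves $h_j$ are equi-Lipschitz against $C_c^1$ functions. A subsequence therefore converges weakly, at every time, to a curve $h$ in the unit ball of $\mathcal X$. Theorem 4.1 and (3.10) give, at every time,
$$\|H_j-M\|_3\to0,\qquad\lambda_j\to1,\qquad Q(\bar F_j,\bar F_j)\to Q_0(M,M)=0\ \text{ weakly}.$$
The coefficients $\varrho_j$ are bounded, and $\xi_j\to0$. Passing to the limit in (3.11), we obtain $\partial_\tau h=\mathcal Lh$. By uniqueness (Appendix B), $h(\sigma)=e^{\sigma\mathcal L}h(0)$. Proposition 3.4 now gives $\frac12\le\frac14$. This contradiction proves (4.1).

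The quantity $\sup_{[\tau,\infty)}\|F-\bar F\|_3$ is bounded by (3.9). By (4.1), it is at least halved each time $\tau\ge\tau_0$ increases by $T$. ∎

**Proof of Theorems 1.2 and 1.3.** Let $F\in\mathcal S$. Applying Theorem 4.3 to $F$ and its time shifts shows that $F(\tau)$ has a limit $G$, with
$$\|F(\tau)-G\|_3\le Ce^{-c\tau}.$$
Passing to the limit in (1.6), we see that $G$ is a cooling profile with $\xi_*=\xi/\lambda_G$.

Every profile is a constant curve in $\mathcal S$. Theorem 4.3 therefore shows that there is only one. It belongs to $\mathcal E_7(\varepsilon,K)$ for all $\varepsilon\le\frac12$, hence to $L^q$, as in the proof of Theorem 4.1. That theorem also gives $\|G-M\|_3\to0$ as $\delta\to0$. By (3.10), $\lambda_G\to1$. This proves Theorem 1.2.

Now let $f$ be any solution with $V(0)>0$. Its rescaling from a sufficiently large time $t_\circ$ belongs to $\mathcal S$, and $|\lambda_F(\tau)-\lambda_G|\le Ce^{-c\tau}$. We may assume that $\xi<c$. Then (1.6) gives
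$$t-t_\circ=\frac1{r(t_\circ)}\int_0^\tau\lambda_F(\sigma)e^{\xi\sigma}d\sigma=\frac1{\xi_*r(t)}+O(1).$$
Finally, $e^{-c\tau}=(r(t)/r(t_\circ))^{c/\xi}\le C_f(1+t)^{-c/\xi}$, which proves Theorem 1.3. ∎

### 4.4. The tail of the profile

**Proof of Theorem 1.4.** • *First step: finite moments.* Let $F\in\mathcal S$ come from the solution with initial datum $M$. All its moments are locally bounded in time (Appendix B). Let $k\ge4$, and denote by $m_k$ the moments of $F$. We combine Lemma A.2(ii) with
$$|Z|^k\le|z|^k+|z_*|^k+C_k\big(|z|^{k-2}|z_*|^2+|z|^2|z_*|^{k-2}\big) \tag{4.2}$$
to obtain
$$\frac{dm_k}{d\tau}\le\Big(k\xi-\lambda_F(1-\vartheta_k)\inf\nu_F\Big)m_k+C_k(m_{k-1}+m_{k-2}).$$
The last term is sublinear in $m_k$. As $\tau\to\infty$, $\lambda_F\to\lambda_G$ and $\nu_F\to\nu_G$ uniformly. By Fatou's lemma,
$$k\,\xi_*<(1-\vartheta_k)\inf\nu_G\quad\Longrightarrow\quad\int|z|^kG<\infty .$$
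As $\delta\to0$, $\inf\nu_G$ tends to $\inf\nu_M=\int|v|M=\sqrt{8/\pi}$. Since $\vartheta_k\to0$ as $k\to\infty$, we conclude that
$$\liminf_{\delta\to0}k_*\xi_*\ge\sqrt{8/\pi}. \tag{4.3}$$

• *Second step: slow particles with nonzero spin.* From here on, constants may depend on $(\alpha,\beta)$. Let $U(\sigma)$ be the damped dilation of Lemma 2.2, with rate $\xi_*$ and $\Lambda=\nu_G$. Equation (1.5) implies
$$G\ge U(\sigma)G\quad(\sigma\ge0),\qquad G\ge\int_0^1U(\sigma)Q^+(G,G)\,d\sigma . \tag{4.4}$$

Take $\alpha=\beta=1$, $z^0=(e_3,e_2/\ell)$, $z_*^0=(e_1,0)$ and $n=e_3$. Then $u\cdot n=1$, $v'=0$ and $w'=e_2/\ell$. At this configuration, consider the map $(n,\rho)\mapsto v'(z^0,\rho z^0_*,n)$. Its derivatives at $(e_3,1)$ in the directions $\rho$, $e_2$ and $e_1$ are
$$\bar\beta e_1,\qquad-(1-\bar\beta)e_2,\qquad e_3-(1-\bar\beta)e_1 .$$
These vectors are independent.

By the implicit function theorem, there are fixed balls $O$ around $z^0$ and $O_*$ around $\frac23z_*^0$ with the following property. Let $z\in O$ and $z_*\in O_*$, and let $\delta$ and $\varepsilon$ be small. Then the pairs $(n,\rho)\in\mathbb S^2\times[1,2]$ for which the collision of $z$ with $\rho z_*$ satisfies
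$$u\cdot n\ge\tfrac12,\qquad|v'|\le\varepsilon,\qquad|w'|\ge1/(2\ell)$$
form a set of measure at least $c\varepsilon^3$.

For small $\delta$, $G$ charges both balls, because it is close to $M$. By the first inequality in (4.4), $G$ dominates a positive multiple of the average, over $\rho\in[1,2]$, of the dilations of $G|_{O_*}$. Hence $Q^+(G,G)$ gives mass at least $c\varepsilon^3$ to the set
$$E_\varepsilon=\{|v|\le\varepsilon,\ |w|\ge1/(2\ell)\}.$$
The second inequality in (4.4) then gives $G(E_\varepsilon)\ge c\varepsilon^3$.

• *Final step.* Apply $G\ge U(\sigma)G$ with $e^{\xi_*\sigma}=1/\varepsilon$. Since $\nu_G(v)\le V_*+|v|$, the damping factor on $E_\varepsilon$ is at least $\exp(-V_*\sigma-1/\xi_*)$. Therefore
$$G\big(\{|w|\ge1/(2\ell\varepsilon)\}\big)\ge c\,\varepsilon^{3+V_*/\xi_*}.$$
This is the stated lower bound, and it implies $k_*\xi_*\le3\xi_*+V_*$. Since $V_*\to\sqrt{8/\pi}$, (4.3) gives $k_*\xi_*\to\sqrt{8/\pi}$. Finally $\xi_*/\delta\to1/(3\sqrt\pi)$, so $\delta k_*\to6\sqrt2$. ∎

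## Appendix A: Properties of the collision operator

### A.1. Polynomials on the sphere

By (1.1), $J$, $z'$ and $z_*'$ are polynomials of degree at most two in $n\in\mathbb S^2$. The even part of $J$ is $(\bar\alpha-\bar\beta)(u\cdot n)n+\bar\beta u$, and its odd part is $-\bar\beta\ell\,n\times\Omega$. The next lemma is a standard sublevel and van der Corput estimate.

**Lemma A.1.** *Let $P\neq0$ be a real scalar or vector polynomial of degree at most two on $\mathbb S^2$. Then*
$$\big|\{|P|\le\varepsilon\sup|P|\}\big|\le C\varepsilon^{1/4},\qquad\int\langle P\rangle^{-\theta_0}dn\le C\langle\sup|P|\rangle^{-\theta_0}.$$
*If $P$ is scalar, then $\big|\int\chi\,e^{-iP}dn\big|\le C\|\chi\|_{C^1}\langle\operatorname{osc}P\rangle^{-\theta_0}$.*

*Proof.* We may assume that $P$ is scalar. On a great circle through a maximum point of $|P|$, we can write $|P|=c_0\prod_j|e^{i\phi}-r_j|$, with at most four factors. Where $|P|\le\varepsilon\sup|P|$, some factor is at most $\varepsilon^{1/4}(1+|r_j|)$. This confines $\phi$ to a set of length $C\varepsilon^{1/4}$. Polar coordinates give the first bound. The second follows because $\theta_0<\frac14$.

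For the last bound, let $\Lambda=\operatorname{osc}P\ge1$. One of the three rotation vector fields $X$ satisfies $\sup|XP|\ge c\Lambda$, and $|X^2P|\le C\Lambda$. Cut off smoothly at $|XP|\sim\varepsilon\Lambda$. The region where $XP$ is small contributes $C\varepsilon^{1/4}\|\chi\|_{C^1}$. One integration by parts along $X$ bounds the rest by $C\|\chi\|_{C^1}/(\varepsilon^2\Lambda)$. Take $\varepsilon=\Lambda^{-4/9}$. ∎

### A.2. Angular averages

Part (ii) below is a Povzner inequality, in the form introduced for smooth spheres in [4].

**Lemma A.2.** *Uniformly in $\alpha,\beta\in[\frac12,1]$, and for any choice of $\hat u$ when $u=0$:*

*(i) $\mathbb E_u[|z'|^2|z_*'|^2]\ge c|Z|^4$.*

*(ii) $\mathbb E_u[|z'|^k+|z_*'|^k]\le\vartheta_k|Z|^k$, where $\vartheta_k<1$ for $k>2$, and $\vartheta_k\to0$ as $k\to\infty$.*

*(iii) $\mathbb E_u|P_nZ|^2\ge c|u|^2$ and $\mathbb E_u|T_nZ|^2\ge c|u|^2$.*

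*(iv) $\mathbb E_u[\Delta|v|]\ge c(|u|+|\Omega|)-4\min(|v|,|v_*|)$.*

*(v) $\mathbb E_u[\min(|v'-x|,a)]\ge c\min(|u|,a)$ for all $x\in\mathbb R^3$ and $a>0$.*

*Proof.* In (i)–(iv) we regard $\hat u$ as an independent unit vector, and argue by homogeneity and compactness. Recall that a nonzero polynomial on the sphere vanishes only on a null set.

Suppose that $z'$ vanishes for all $n$. The identity $w'-\ell n\times v'=w-\ell n\times v$ gives $z=0$. Then $J\equiv0$, so $u=\Omega=0$ and $Z=0$. The same holds for $z_*'$, and (i) follows. In particular, when $|Z|=1$, both $|z'|$ and $|z_*'|$ are smaller than $1$ almost everywhere. Since $|Z'|\le1$, this gives (ii), by Dini's theorem.

The first bound in (iii) is immediate. For the second, separate the even and odd parts of $g_t$ to see that $g_t\equiv0$ only if $u=\Omega=0$.

For (iv), we may assume by symmetry that $|v_*|\le|v|$. The triangle inequality gives
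$$\Delta|v|\ge|u-J|+|J|-|u|-4|v_*| .$$
The average of the nonnegative quantity $|u-J|+|J|-|u|$ vanishes only if $J$ lies on the segment $[0,u]$ for almost every $n$ in a hemisphere. If $u\ne0$, this forces $J\times u\equiv0$, which the even part of $J$ excludes. If $u=0$, it forces $\Omega=0$. Compactness on the set $|u|+|\Omega|=1$ gives (iv).

Finally, the even part of $J$ shows that $\sup_n|v'-x|\ge c|u|$. By Lemma A.1, $|v'-x|\ge c'|u|$ with probability at least $\frac12$. This gives (v). ∎

### A.3. The conservative case

Let $\alpha=\beta=1$. Then $R_n$ is an orthogonal involution that reverses the sign of $u\cdot n$. The change of variables $Z\mapsto R_nZ$ gives
$$\iint|u|\,\mathbb E_u[\Psi(Z')]\,dZ=\iint|u|\,\Psi(Z)\,dZ . \tag{A.1}$$

**Lemma A.3.**

*(i) Let $\varphi$ be continuous, with polynomial growth. If $\Delta\varphi=0$ whenever $u\cdot n>0$, then $\varphi\in\mathcal N$.*

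*(ii) Let $F$ be a probability density with $\int vF=0$ and $\int|z|^2F=6$. If $\mathcal D(F)=0$, then $F=M$.*

*Proof.* Suppose first that $\varphi$ is real and smooth, and that $\varphi(z)+\varphi(z_*)$ is invariant under every $R_n$. Put $C_nz=v-\ell n\times w$. The fixed space of $R_n$ is $\{C_nz=C_{-n}z_*\}$. At a fixed point, the gradient of an invariant function is also fixed. Hence
$$C_n\nabla\varphi(z)=C_{-n}\nabla\varphi(z_*)\qquad\text{whenever}\quad C_nz=C_{-n}z_* . \tag{A.2}$$
Since $C_{-n}$ is onto, $C_n\nabla\varphi(z)$ depends only on $C_nz$. The Hessian $\nabla^2\varphi(z)$ therefore preserves $\ker C_n$. By symmetry, it preserves the orthogonal complement
$$W_n=\{(y,\ell n\times y):y\in\mathbb R^3\}.$$

It follows that the Hessian preserves $W_n\cap W_{-n}=\mathbb R(n,0)$ for every $n$. It thus acts as a scalar on $\mathbb R^3\times\{0\}$, and preserves $\{0\}\times\mathbb R^3$. The invariance of the spaces $W_n$ then shows that it is scalar on all of $\mathbb R^6$.

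A Hessian that is everywhere scalar is constant, so $\varphi=c_0+l\cdot z+c_1|z|^2$. Taking $Z=0$ in (A.2) shows that the spin component of $l$ vanishes. Hence $\varphi\in\mathcal N$.

In (i), the function $\varphi(z)+\varphi(z_*)$ is invariant under every $R_n$, because $R_n$ exchanges the two half-spaces $\pm u\cdot n>0$. In (ii), the same is true of $F\otimes F$, first for almost every $n$ and then for all $n$ by continuity. Convolution with $M\otimes M$ preserves this invariance.

The smooth case therefore applies to the real and imaginary parts of $\varphi*M$, and to $\log(F*M)$. Taking Fourier transforms, we conclude that $\varphi\in\mathcal N$, and that $F$ is an isotropic Gaussian with zero mean spin. The normalization gives $F=M$. ∎

## Appendix B: The Cauchy problems

The arguments adapt the classical ones of Arkeryd and Di Blasio [3, 7].

**Differentiating norms.** We differentiate weighted norms only for curves that are absolutely continuous in total variation and whose derivative is a continuous curve of measures. For (3.11), this holds in the variable $e^{-\xi\tau}z$. All the measures involved then have densities with respect to one finite measure, and $\partial_t|h|=\operatorname{sign}(h)\,\partial_th$. The weighted integrals converge by the bounds stated below and by (3.9).

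Suppose that $\partial_th=Q(h,H)+Q(H,h)$, with $H\ge0$, and that $h$ and $H$ are locally bounded in $\|\cdot\|_3$. Since $\Delta\langle z\rangle^2\le0$,
$$\frac d{dt}\|h\|_2\le2\iint|u|\,\langle z_*\rangle^2\,|h|(dz)H(dz_*)\le C\|H\|_3\|h\|_2 . \tag{B.1}$$
This gives uniqueness for (1.3), and for $\partial_\tau h=\mathcal Lh$ among curves locally bounded in $\|\cdot\|_3$.

**Proposition B.1.** *Every probability measure with zero mean velocity and finite fourth moment is the initial datum of a unique solution. For this solution, $N_4$ is locally integrable in time. Every moment of order $k\ge4$ that is finite initially remains locally bounded.*

*Proof.* Replace the factor $|u|$ in $Q$ by $\min(|u|,R)$. The operator is then bounded in each norm $\|\cdot\|_k$, and Picard iteration gives a global nonnegative solution $f_R$. Its energy is nonincreasing, and (3.3) gives
$$m_4'+c\iint\min(|u|,R)\,|Z|^4f_Rf_R\le Cm_2m_3\le C_f(1+m_4).$$
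By (4.2), $m_k'\le C_k(m_{k-1}m_2+m_{k-2}m_3)$. These inequalities bound the moments locally in time, uniformly in $R$.

For $R'>R$, the two kernels differ by at most $|u|^2/R$. The computation (B.1) gives, on $[0,T]$,
$$\frac d{dt}\|f_R-f_{R'}\|_2\le C_{f,T}\big(\|f_R-f_{R'}\|_2+R^{-1}\big).$$
Thus $f_R$ converges to a solution, and Fatou's lemma gives the stated bounds. ∎

In particular, the moments of order at most four are absolutely continuous in time, as used in Section 3.

**The linearized semigroup.** Write $\mathcal L=\mathcal K-\nu_M$. By (3.13), for a sufficiently large constant $\omega_1$,
$$\|\mathcal Kh\|_3\le\vartheta\,\|(\nu_M+\omega_1)h\|_3 .$$
The Duhamel map
$$h\mapsto e^{-\tau\nu_M}h_0+\int_0^\tau e^{-(\tau-\sigma)\nu_M}\mathcal Kh(\sigma)\,d\sigma$$
is therefore a contraction for the norm $\int_0^\infty e^{-\omega_1\tau}\|(\nu_M+\omega_1)h(\tau)\|_3\,d\tau$. Its fixed point defines $e^{\tau\mathcal L}h_0$. This curve is continuous in $\|\cdot\|_3$ and bounded by $Ce^{\omega_1\tau}\|h_0\|_3$, and $\|\nu_Me^{\tau\mathcal L}h_0\|_3$ is locally integrable in $\tau$.

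Suppose that initial data converge weakly and are bounded in $\|\cdot\|_3$. The corresponding solutions are equi-Lipschitz against $C_c^1$ functions, and every weak limit solves the same equation. By (B.1), that limit is the solution issued from the limiting datum. Since $\mathcal C$ is separable, $e^{\tau\mathcal L}$ is weak-$*$ continuous.

Uniqueness also gives the semigroup property. When $\|h\|_4<\infty$, it gives the identity $e^{\tau\mathcal L}h=h+\int_0^\tau e^{\sigma\mathcal L}\mathcal Lh\,d\sigma$, since both sides solve the same Cauchy problem.
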